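# Stability of horizon beyond spherical symmetry for $d$-dimensional charged AdS black holes with cloud of strings and quintessence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tests of the horizon of a charged AdS black hole with a cloud of strings and quintessence have kept the cloud spherical, and they find that the extremal mass bound survives in every dimension. We let the strings move and include their gravity. For every such black hole with $d\ge5$ we construct smooth exact initial data with the same horizon, charge, pressure, string number and quintessence parameter, but with arbitrarily negative mass. The data obey the dominant energy condition and contain no other horizon. We then derive the coupled master equations for scalar-type perturbations. Whenever one explicit quadratic form takes a negative value, all high multipoles grow exponentially and arbitrarily small deformations lower the mass. Without charge and quintessence this condition is also necessary for scalar-type instability, and at zero pressure the threshold is exactly $M=0$. In four dimensions without quintessence there is no such instability at any charge.

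## I. Introduction

A static black hole has a horizon only if its mass is at least an extremal value $M_{\rm ext}$. The weak cosmic censorship conjecture (WCCC) is commonly tested by trying to push the mass below this value. Wald did so with test particles [1], and Sorce and Wald included second-order corrections [2].

In the extended phase space the cosmological constant is a pressure $P$ [3]. A cloud of strings [4] and quintessence [5] add two parameters $a$ and $\alpha$, and the first law of the $d$-dimensional solution becomes [6]
$$
dM=T\,dS_{BH}+V\,dP+\phi\,dQ+\mathcal A\,da+\mathcal Q\,d\alpha .
$$
Yin, Liang and Mu [7] tested this solution at first order with particles and scalar fields. They concluded that extremal and near-extremal horizons are stable in every dimension.

Stronger tests have appeared since. The four-dimensional black hole with quintessence was treated at second order in Ref. [8]. An all-order argument based on the second law was given in Ref. [9], and horizonless final states were excluded by means of trapped surfaces in Ref. [10]. These tests examine a prescribed stationary final state. For a cloud of strings, this presupposes that the uniform cloud is stable. Chakrabortty [11] checked vector and tensor perturbations of the planar solution and left the scalar type open. In a related D3–D7 system, a thermodynamic instability towards inhomogeneity was found in Ref. [12].

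We show that the presupposition fails for $d\ge5$. The bound $M\ge M_{\rm ext}$ is violated by exact non-spherical data for all values of the parameters. In an explicit parameter range the black hole is also dynamically unstable.

We use several known ideas. The initial data are built sphere by sphere, in the spirit of Bartnik [13], with a concentration effect familiar from homogenization theory [14]. The master equations extend those of Kodama and Ishibashi [15]. The link between lowering the mass and instability is due to Hollands and Wald [16], and the role of the AdS$_2$ stability bound was developed in Refs. [17].

Section II describes the black hole and its sources. Section III constructs the initial data. Section IV treats linear perturbations, and Section V compares the results.

## II. The black hole and its sources

Let $n=d-2\ge2$ and write the field equations as $G_{\mu\nu}+\Lambda g_{\mu\nu}=T_{\mu\nu}$. The solution is
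$$
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_n^2,\qquad
f=1-\frac{m}{r^{n-1}}+\frac{q^2}{r^{2n-2}}+\frac{r^2}{l^2}-\frac{\alpha}{r^{(n+1)\omega_q+n-1}}-\frac{2a}{n r^{n-2}} .\tag{1}
$$
Here $M=n\Omega_nm/16\pi$, $Q\propto q$ and $P=n(n+1)/16\pi l^2$. We take $a>0$, $\alpha\ge0$ and $-1<\omega_q<0$. We also allow $P=0$, provided that $\alpha=0$, and that $a<1$ if $n=2$. The horizon $r_h$ is the largest zero of $f$.

The strings, the electric field and the quintessence carry the labels $i=1,2,3$. Their densities are
$$
\rho_1=\frac a{r^n},\qquad \rho_2=\frac{n(n-1)q^2}{2r^{2n}},\qquad \rho_3=-\frac{n(n+1)\omega_q\alpha}{2r^{(n+1)(1+\omega_q)}} .
$$
Thus $\rho_i\propto r^{-n\gamma_i}$, with $\gamma_1=1$, $\gamma_2=2$ and $\gamma_3=(n+1)(1+\omega_q)/n$. The radial and tangential pressures are $-\rho_i$ and $(\gamma_i-1)\rho_i$. With $s_i=\gamma_ir^2\rho_i$ we have
$$
(r^{n-1}f)'=(n-1)r^{n-2}-\frac2n r^n\Big(\Lambda+\sum_i\rho_i\Big),\qquad
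r^2f''+(n-2)rf'-2(n-1)(f-1)=2\sum_is_i .\tag{2}
$$

For $n\ge3$ the function $r^{n-1}f$ attains its minimum on $(0,\infty)$. There is therefore a least mass $M_{\rm ext}(Q,P,a,\alpha)$ for which $f$ has a zero.

Outside spherical symmetry the sources need equations of motion. We label the strings by a map $\Theta^I$ from spacetime to the unit sphere and put $C^{IJ}=g^{\mu\nu}\partial_\mu\Theta^I\partial_\nu\Theta^J$. Letelier's cloud of Nambu–Goto strings has the Lagrangian $-a\sqrt{\det C}$.

The quintessence has its own map. Its Lagrangian may be any smooth symmetric function of the eigenvalues of $C$ that equals $-\rho_3(r)$ when all of them are $r^{-2}$. At linear order the only freedom left is a shear modulus $\mu(r)$, which we assume to be non-negative. None of our results depends on its value.

The symbols $\nabla$, $\Delta$, ${\rm div}$ and the average $\langle\cdot\rangle$ refer to the unit sphere.

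## III. Redistribution of the strings

In this section $n\ge3$ and $b=n/(n-2)$.

### A. The constraint equation

Consider time-symmetric data on $r\ge r_h$, with all matter at rest and with the metric
$$
g=\frac{dr^2}{v^2F}+r^2v^{4/(n-2)}d\Omega_n^2,\qquad F=f+\frac{k(r)}{r^{n-1}} .\tag{3}
$$
The function $v>0$ depends on $r$ and the angles. It equals $1$ outside a compact shell in $r>r_h$. The function $k$ vanishes below the shell and is a constant $k_\infty$ beyond it, where the mass parameter is $m-k_\infty$.

The spheres have area element $\mathcal J=r^nv^{2b}$, lapse $u=1/(v\sqrt F)$ and mean curvature $\mathfrak h=u^{-1}\partial_r\ln\mathcal J$. If $\perp$ refers to their induced metric, the scalar curvature of $g$ is given by
$$
R_g=R_\perp-\frac{2\Delta_\perp u}{u}-\frac2u\partial_r\mathfrak h-\frac{n+1}{n}\mathfrak h^2,
$$
$$
\mathcal J\Big(\frac{R_\perp}2-\frac{\Delta_\perp u}u\Big)=r^{n-2}\Big[\frac{n(n-1)}2v^2-b\,v\Delta v\Big].
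$$

We take the electric field normal to the spheres, with magnitude proportional to $1/\mathcal J$. This solves Gauss's law. We keep the quintessence labels equal to the angles. These two sources then have their background densities at the radius $\mathcal J^{1/n}$.

For the strings, choose a tangential vector field $Z$ supported in the shell, and set
$$
B=a+{\rm div}Z,\qquad j=-\partial_rZ .
$$
The vector field $(B\partial_r+j)/(u\mathcal J)$ is divergence free. If $B>0$, its integral curves form a cloud of unbroken strings with the original string number, and its norm is their energy density.

Finally we add neutral dust of density $\rho_d$. The momentum constraint holds trivially. By Eq. (2), the Hamiltonian constraint is
$$
\mathcal J\rho_d=a-\frac n2k'-b\,r^{n-2}v\Delta v+\mathcal E-\sqrt{B^2+r^2Fv^{2b}|j|^2}.\tag{4}
$$
Here $\mathcal E$ is a smooth function of $r,k,k',v,\partial_rv,\partial_r^2v$. It contains no angular derivatives, and it vanishes when $v=1$ and $\partial_rv=\partial_r^2v=0$.

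We use Eq. (4) to define $\rho_d$. Any choice with $F>0$, $B>0$ and $\rho_d\ge0$ is then an exact solution of the constraints whose matter obeys the dominant energy condition.

### B. Thin filaments

We now prepare an angular profile that gathers some of the strings into many thin filaments. Fix $\epsilon,\sigma>0$ and put $\vartheta=(n-1)/(n+\frac12)$, so that $\frac12<\vartheta<1$. For small $\delta$ we shall construct a smooth function $S$ and a smooth vector field $\xi$ on the sphere such that
$$
0\le S\le\epsilon,\qquad p:=\sigma-\Delta S\ge\frac\sigma2,\qquad c\,\epsilon\sigma\le E:=\langle|\nabla S|^2\rangle\le\epsilon\sigma,\tag{5}
$$
$$
{\rm div}\,\xi=|\nabla S|^2-E,\qquad S+|\nabla S|+|\xi|\le o(1)\,p^\vartheta .\tag{6}
$$
The constant $c>0$ depends only on $n$, and $o(1)\to0$ uniformly as $\delta\to0$.

Choose at least $c\,\delta^{-n}$ disjoint geodesic balls of radius $\delta$ whose centres become equidistributed as $\delta\to0$. To do this, fill the cells of a slowly refined partition in proportion to their areas. Define the core radius $\delta_0\ll\delta$ by $\epsilon\delta_0^{n-2}=\sigma\delta^n$.

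In each ball let $\varrho$ be the distance from the centre, and put $y=\varrho/\delta_0$ and $\bar y=\sqrt{1+y^2}$. Let $w(\varrho/\delta)$ be a non-increasing cutoff that equals $1$ for $\varrho\le\delta/2$ and $0$ near $\varrho=\delta$. Set $S=0$ outside the balls, and inside them set
$$
\partial_\varrho S=-\frac{c_0\sigma\delta^n\,w\,I(y)}{\sin^{n-1}\varrho},\qquad I(y)=\int_0^y\frac{x^{n-1}dx}{(1+x^2)^{(2n+1)/4}} .
$$

The function $I$ is comparable to $\min(y^n,1)$. With constants depending only on $n$, this gives
$$
|\nabla S|\le Cc_0\epsilon\,\delta_0^{-1}\bar y^{1-n},\qquad S\le Cc_0\epsilon\,\bar y^{2-n},\qquad
-\Delta S\ge c_0\epsilon\,\delta_0^{-2}w\,\bar y^{-n-1/2}-Cc_0\sigma .
$$
A small $c_0$ yields the first two conditions in Eq. (5). The region $1\le y\le2$ of each ball contributes at least $c\,\epsilon^2\delta_0^{n-2}$ to $\int|\nabla S|^2$, so $E\ge c\,\epsilon\sigma$. Also $E=\langle S(p-\sigma)\rangle\le\epsilon\langle p\rangle=\epsilon\sigma$.

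Next let $\xi_1$ be the field that is radial in each ball, with component
$$
w\,\sin^{1-n}\!\varrho\int_0^\varrho|\nabla S|^2\sin^{n-1}\!\varrho\;d\varrho .
$$
From now on constants may depend on $\epsilon$ and $\sigma$. Because $n\ge3$, the integral is at most $C\delta_0^{n-2}\min(y^n,1)$. Hence
$$
S+|\nabla S|+|\xi_1|\le C\delta_0^{-1}\bar y^{1-n}.
$$
For $\varrho\le\delta/2$ the right side is at most $C\delta_0^{2\vartheta-1}p^\vartheta$. For $\varrho\ge\delta/2$ it is $O(\delta)$. In both regions it is $o(1)p^\vartheta$.

The remainder $e=|\nabla S|^2-{\rm div}\,\xi_1-E$ is uniformly bounded and has mean zero. It is a constant plus the same bump in every ball, so equidistribution makes it tend weakly to zero. The operator $\nabla\Delta^{-1}$ is compact from $L^{2n}$ to $C^0$, so $\nabla\Delta^{-1}e\to0$ uniformly. Therefore $\xi=\xi_1+\nabla\Delta^{-1}e$ satisfies Eq. (6).

### C. The mass of the black hole

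Take any $R>r_h$. Let $A$ and $\beta$ be fixed nonzero bump functions of $r/R$, with values in $[0,1]$ and support in $(R,2R)$, such that $\beta=1$ on the support of $A$. Taking $A$ to be a high power of a bump function ensures $|A'|+|A''|\le CA^\vartheta$.

Put $\sigma=a/[4b(2R)^{n-2}]$. For $0<\epsilon,\tau<1$ choose
$$
v=1+AS,\qquad Z=b\,r^{n-2}\big[A^2\xi-(v-\tau)A\nabla S\big],\qquad
\frac n2k'=b\,r^{n-2}\big[A^2E-\tau\sigma(A+\beta)\big].
$$
Equations (5) and (6) give
$$
B=a+b\,r^{n-2}\big[(v-\tau)A(p-\sigma)-A^2E\big]\ge\frac a2 .
$$

We fix the small parameters in the order $\epsilon$, $\tau$, $\delta$.

First, $\partial_r\ln\mathcal J\ge n/r-C\epsilon/R$. A value of $\epsilon$ depending only on $n$ makes this positive.

Second, Eq. (5) gives $k\ge-C\tau aR$ and $k_\infty\ge(c\,\epsilon-C\tau)aR$. A small $\tau$ makes $F>0$ and $k_\infty\ge c\,\epsilon aR/2$, uniformly in $\delta$.

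Third, the square root in Eq. (4) is at most $B+C|j|$, and
$$
|\mathcal E|+|j|\le CA^\vartheta\big(S+|\nabla S|+|\xi|\big)\le o(1)(Ap)^\vartheta\le o(1)(\beta+Ap).
$$
Substituting $B$ and $k'$ into Eq. (4), we obtain
$$
\mathcal J\rho_d\ge\tau b\,r^{n-2}(\sigma\beta+Ap)-o(1)(\beta+Ap),
$$
which is non-negative for small $\delta$.

Every sphere with $r>r_h$ has positive mean curvature. A closed hypersurface reaching beyond $r_h$ therefore has positive mean curvature where $r$ is largest, and it cannot be minimal or outer trapped. We have proved the following.

**Result 1.** *Let $d\ge5$. For every black hole (1) and every $R>r_h$ there are smooth initial data, obeying the dominant energy condition, with these properties. They coincide with the black hole for $r\le R$. They have no apparent horizon outside $r_h$. For $r\ge2R$ they coincide with the solution (1) with the same $Q,P,a,\alpha$ and with mass*
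$$
M'\le M-c_d\,aR ,
$$
*where $c_d>0$ depends only on $d$. In particular, $M'<M_{\rm ext}$ for large $R$, and $M'$ is unbounded below.*

### D. Small deformations

The filaments have a large density contrast. We now ask when a small deformation suffices. The answer involves the quadratic form
$$
J[\varphi]=\int_{r_h}^\infty\Big(r^2f\varphi'^2-\frac{2(n-2)a}{n\,r^{n-2}}\varphi^2\Big)dr=\int_{r_h}^\infty\big(f\eta'^2+U\eta^2\big)dr,\tag{7}
$$
where
$$
\eta=r\varphi,\qquad U=\frac{f'}r-\frac{2(n-2)a}{n\,r^n}.
$$
We call $J$ *indefinite* if $J[\varphi]<0$ for some $\varphi\in C_c^\infty(r_h,\infty)$, and we write $J\ge0$ otherwise. Since $f=O(r-r_h)$, a logarithmic cutoff at the horizon costs arbitrarily little. Test functions therefore need not vanish at $r_h$.

Suppose that $J[\varphi]<0$. Let $Y$ be a spherical harmonic with $\Delta Y=-\lambda Y$, $\lambda=\ell(\ell+n-1)$ and $\langle Y^2\rangle=1$. Take $v=1+\epsilon r^{2-n}\varphi Y/b$ and $k=O(\epsilon^2)$. Then
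$$
-b\,r^{n-2}v\Delta v+\mathcal E=\epsilon G_1(r)Y+\epsilon^2G_2+O(\epsilon^3),
$$
where $G_1-\lambda\varphi$ and $\langle G_2\rangle-\lambda r^{2-n}\varphi^2/b$ do not depend on $\lambda$.

Let $\beta\ge0$ be a bump function equal to $1$ on the support of $\varphi$, and choose
$$
G=G_2-\frac{r^2fG_1'^2|\nabla Y|^2}{2a\lambda^2},\qquad B=a+\epsilon G_1Y+\epsilon^2(G-\langle G\rangle),\qquad \frac n2k'=\epsilon^2(\langle G\rangle-\beta),
$$
with $Z=\nabla\Delta^{-1}(B-a)$. Equation (4) becomes $\mathcal J\rho_d=\epsilon^2\beta+O(\epsilon^3)$, and the error is supported where $\beta=1$. Moreover,
$$
\frac n2k_\infty=\epsilon^2\Big[-\frac{\lambda}{2a}J[\varphi]+O(1)\Big]\qquad(\lambda\to\infty).
$$
We fix a large $\lambda$. For all small $\epsilon\ne0$ we then have $\rho_d\ge0$ and $k_\infty>0$.

It remains to find black holes for which $J$ is indefinite. At extremality, Eq. (2) gives
$$
\tfrac12f''(r_h)=\rho_1+2\rho_2+\gamma_3\rho_3-\frac{n-1}{r_h^2}.
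$$
The constant in Hardy's inequality $\int x^2\varphi'^2dx\ge\frac14\int\varphi^2dx$ is sharp on every interval $(0,x_0)$. With $x=r-r_h$, it follows that $J$ is indefinite if $2(n-2)\rho_1/n>f''(r_h)/8$. Equivalently,
$$
\frac{7d-30}{d-2}\,\rho_1+\frac{d-3}{r_h^2}>2\rho_2+\gamma_3\rho_3\qquad\text{at }r=r_h .\tag{8}
$$
This holds whenever the strings dominate at the horizon. In particular it holds for every $d\ge5$ when $Q=\alpha=0$. By continuity, the same test function works for masses slightly above $M_{\rm ext}$.

If $P=\alpha=0$, we may instead take $\eta=1$, cut off at a large radius. Then $J$ is indefinite if $\int U\,dr<0$, that is, if
$$
m<\frac{2n\,q^2}{(2n-1)\,r_h^{n-1}} .\tag{9}
$$

**Result 2.** *If $J$ is indefinite, the black hole lies on a smooth curve of exact initial data that obey the dominant energy condition and have the same horizon and the same $Q,P,a,\alpha$. Along this curve $\delta M=0$ and $\delta^2M<0$. An extremal black hole satisfying Eq. (8) therefore has arbitrarily small smooth deformations with $M'<M_{\rm ext}$.*

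## IV. Gravitational perturbations

### A. The linearized equations

Now let $n\ge2$ and omit the dust. We consider scalar-type perturbations with $\ell\ge2$. Indices $A,B$ refer to the $(t,r)$ plane, with covariant derivative $D_A$, $\Box=D^AD_A$ and $r_A=D_Ar$. The Regge–Wheeler gauge fixes the coordinates completely:
$$
\delta g_{AB}=h_{AB}Y,\qquad \delta g_{AI}=0,\qquad \delta g_{IJ}=2HY g_{IJ},\qquad h=h^A{}_A .
$$

The labels of source $i$ are displaced by $\psi_i\nabla Y$. The Maxwell field fits this description. A scalar-type perturbation of the closed $n$-form dual to its field strength is a Lie derivative along $\psi_2\nabla Y$, and the remaining Maxwell equation is equivalent to the conservation of its stress tensor. Sources that vanish in the background are omitted.

For each source,
$$
\delta\rho_i=-\gamma_i\rho_i(nH+\lambda\psi_i)Y,\qquad \delta T^A{}_B=-\delta\rho_i\,\delta^A_B,\qquad \delta T_{AI}=s_iD_A\psi_i\nabla_IY .
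$$
The tangential pressure changes by $(\gamma_i-1)\delta\rho_i$. The quintessence also has the trace-free stress $2\mu\psi_3(\nabla^I\nabla_J+\frac\lambda n\delta^I_J)Y$, which defines $\mu$.

Introduce
$$
\kappa=\frac{(n-1)(\lambda-n)}n,\qquad \Psi=\sum_{i=1}^3s_i\psi_i,\qquad X=2f(rH)'-h_{AB}r^Ar^B-rf'H .
$$
The linearized Einstein tensor of a warped product [15] gives
$$
h=-2(n-2)H-4r^2\mu\psi_3,\tag{10}
$$
$$
\frac n\lambda D_A(r^{n-1}X)=r^{n-2}\big[h_{AB}r^B+2\big((n-1)H+\Psi\big)r_A\big],\tag{11}
$$
$$
r^{2-n}D^B(r^{n-2}h_{AB})-rD_A(h/r)-2(n-1)D_AH=2\sum_is_iD_A\psi_i,\tag{12}
$$
$$
\Box(rH)-D^A(h_{AB}r^B)+\frac f2h'-rf''H+\frac{n-1}rX=\frac{\lambda}{nr}\Big[\frac h2+2(n-1)H+2\Psi\Big].\tag{13}
$$
Equation (10) is the trace-free angular equation, and Eq. (12) is the mixed one. Equation (13) is the trace of the $AB$ equation. Equation (11) is the $AB$ equation, minus $g_{AB}$ times its trace, contracted with $r^B$.

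Conservation of each source gives
$$
r^{2-n}D^A(r^ns_iD_A\psi_i)=s_i\Big[(\gamma_i-1)(nH+\lambda\psi_i)-\frac h2\Big]+2\kappa r^2\mu\psi_3\,\delta_{i3}.\tag{14}
$$

### B. Master equations and energy

It is convenient to treat gravity as a source $j=0$, with $s_0=\kappa$ and $\gamma_0=2/n$. Then $rs_j'=(2-n\gamma_j)s_j$ for $j=0,\dots,3$. By Eq. (2), the function
$$
\mathcal H=\frac\lambda n-f+\frac{rf'}2\qquad\text{obeys}\qquad (r^{n-1}\mathcal H)'=r^{n-2}\sum_{j=0}^3s_j .\tag{15}
$$
It is positive at $r_h$, and hence throughout the exterior.

Let $W=r^{n-1}(2H-nX/\lambda)$. Contracting Eq. (11) with $r^A$ gives
$$
2\mathcal HH=r^{2-n}fW'+\frac\lambda nr^{1-n}W+2f\Psi .\tag{16}
$$
Twice Eq. (13), the contraction of Eq. (12) with $r^A$, and the divergence of Eq. (11) combine into
$$
r^{2-n}\Box W=\frac{2\lambda W}{nr^n}+\frac{\mathcal Hh}r+4\Big(\mathcal H'+\frac{n-2}r\mathcal H\Big)H-2f\sum_is_i'\psi_i+\Big[\frac{4\lambda}{nr}-2f'-\frac{2(n-2)f}r\Big]\Psi .\tag{17}
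$$

Define the master variables
$$
\chi_0=\frac{W}{2r^{n-1}\mathcal H},\qquad \chi_i=\psi_i+\chi_0,\qquad \Sigma=\sum_{j=0}^3s_j\chi_j .
$$
Equation (16) becomes $H=f(r\chi_0'+\Sigma/\mathcal H)+\lambda\chi_0/n$. We insert this and Eq. (10) into Eqs. (14) and (17), and use Eq. (15). The first-derivative couplings cancel, and for every $j$ we obtain
$$
\begin{aligned}
r^{2-n}D^A(r^ns_jD_A\chi_j)={}&\lambda(\gamma_j-1)s_j\chi_j+\frac1{\mathcal H}\Big[(\mathcal Cs_j-rfs_j')\Sigma-rfs_j\sum_ks_k'\chi_k\Big]\\
&+2\kappa r^2\mu(\chi_3-\chi_0)(\delta_{j3}-\delta_{j0}),
\end{aligned}\tag{18}
$$
where $\mathcal C=2rf\mathcal H'/\mathcal H+2\lambda/n-rf'$. For the four-dimensional Schwarzschild metric, Eq. (18) reduces to Zerilli's equation for $r\chi_0$.

Conversely, every solution of Eq. (18) gives a solution of the full system. Define $H$, $h$ and $h_{AB}$ by Eqs. (16), (10) and (11). Equation (16) then reproduces the definition of $X$. Equation (14) holds, and the $t$ component of Eq. (12) is an identity.

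Only three residuals of the Einstein equations can remain: the mixed component $\mathcal R^r{}_I=e\nabla_IY$, the radial component $\mathcal R^r{}_r$, and the angular trace. Equation (17) says that $\mathcal R^r{}_r=-neY/r$. The angular Bianchi identity gives $\mathcal R^I{}_J=-(e'+ne/r)Y\delta^I_J$. The radial Bianchi identity then reduces to $\mathcal He=0$, so all three residuals vanish.

Equation (18) has the form $\partial_t^2\chi=-\mathcal L\chi$, where $\mathcal L$ is symmetric for the norm $\|\chi\|^2=\int r^nf^{-1}\sum_js_j\chi_j^2\,dr$. For compactly supported $\chi$, we add $(r^{n-1}f\Sigma^2/\mathcal H)'$ to the integrand of its quadratic form and find
$$
\mathcal V[\chi]=\int r^{n-2}\Big\{f\sum_js_j\Big(r\chi_j'+\frac\Sigma{\mathcal H}\Big)^2+\lambda\sum_j(\gamma_j-1)s_j\chi_j^2+\frac{2\lambda\Sigma^2}{n\mathcal H}+2\kappa r^2\mu(\chi_3-\chi_0)^2\Big\}dr .\tag{19}
$$

This form is bounded below by $-\lambda\sup(f/r^2)\|\chi\|^2$. We evolve with the Friedrichs extension of $\mathcal L$, which is the Dirichlet condition at the AdS boundary. We call the black hole *stable* if $\mathcal V\ge0$ for all $\ell\ge2$. This excludes exponential growth in the scalar-type sector.

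### C. Instability for $d\ge5$

Suppose that $J[\varphi]<0$, and take
$$
\chi_1=\varphi,\qquad \chi_0=-\frac{2(n-1)}{n\kappa}s_1\varphi,\qquad \chi_2=\chi_3=0 .
$$
Then $\Sigma=-(n-2)s_1\varphi/n$. As $\lambda\to\infty$ we have $\kappa/\lambda\to(n-1)/n$ and $\mathcal H/\lambda\to1/n$, uniformly on the support of $\varphi$. The four terms in the braces of Eq. (19) tend to
$$
s_1r^2f\varphi'^2,\qquad -\frac{4(n-1)(n-2)}{n^2}s_1^2\varphi^2,\qquad \frac{2(n-2)^2}{n^2}s_1^2\varphi^2,\qquad 0 .
$$
Since $s_1=ar^{2-n}$, it follows that
$$
\mathcal V[\chi]\to aJ[\varphi],\qquad \|\chi\|^2\to a\int\frac{r^2\varphi^2}f\,dr .
$$
Thus the form that arose from the nonlinear constraint in Sec. III D also governs the dynamics.

There is now a $\Gamma>0$ such that $\mathcal V[\chi]<-\Gamma^2\|\chi\|^2$ for all large $\ell$. The spectral measure of $\chi$ has some weight $c_\ell>0$ below $-\Gamma^2$. The solution $\chi(t)=\cos(t\sqrt{\mathcal L})\chi$ therefore satisfies
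$$
(\chi,\chi(t))\ge c_\ell\cosh\Gamma t-\|\chi\|^2 .
$$
Because $\chi$ has compact support, the growth takes place in a fixed region outside the horizon. The argument applies to every semibounded self-adjoint boundary condition.

**Result 3.** *If $J$ is indefinite, every sufficiently high multipole has exponentially growing perturbations, with a growth rate bounded away from zero. This holds for all extremal black holes with $d\ge5$ that satisfy Eq. (8), and for those of slightly larger mass.*

### D. Stability of horizon

For $d=4$ and $\alpha=0$ we have $\gamma_0=\gamma_1=1$ and $\gamma_2=2$. Every term of Eq. (19) is then non-negative, and the black hole is stable.

Now let $d\ge5$ and $Q=\alpha=0$, and assume $J\ge0$. We show that no multipole is unstable. Choose units with $r_h=1$, so that $m+2a/n=1+l^{-2}$. Put
$$
w_0=\kappa r^{n-2},\qquad w_1=a,\qquad \Xi=r^{n-1}\mathcal H,
$$
so that $\Xi'=w_0+w_1$.

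We first remove the denominators from Eq. (19). Given $\chi$ of compact support, define $\nu$, $N$ and $\zeta_j=\chi_j+\nu$ by the regular linear system
$$
\Xi\nu'=\sum_jw_j\chi_j+\frac N{r^2},\qquad N'=r^2\sum_jw_j\zeta_j',
$$
with $\nu=N=0$ at large $r$. Then
$$
r\chi_j'+\frac\Sigma{\mathcal H}=r\zeta_j'-\frac N{r\Xi},\qquad \sum_jw_j'\zeta_j=(\Xi\nu)''-\frac{2N'}{r^2}+\frac{2N}{r^3},\qquad \Big(\frac f{r^2}\Big)'=\frac{2\Xi}{r^{n+2}}-\frac{2\lambda}{nr^3}.
$$
With these relations and $rw_j'=n(1-\gamma_j)w_j$, the integrand of Eq. (19) becomes
$$
\sum_jw_j\big[r^2f\zeta_j'^2+\lambda(\gamma_j-1)\zeta_j^2\big]+\frac{2N^2}{r^{n+2}}
+\Big\{\frac\lambda n\Big[r(\Xi\nu^2)'-\Xi\nu^2-\frac{4N\nu}r\Big]-\frac{fN^2}{r^2\Xi}\Big\}' .
$$

Next we complete a square. Define
$$
z_j=r^2w_j\zeta_j,\qquad z=z_0+z_1-N,\qquad \Pi=z_0+\frac{n-1}n(2z_1-z).
$$
Then $rz'=nz_0+2z_1$, and direct expansion gives
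$$
\frac1{r^{n+2}}\Big[2N^2-\frac{n-2}{n-1}z_0^2\Big]=\frac1{r^{n+2}}\Big[\frac{n\Pi^2}{n-1}-\frac{2(n-2)}nz_1^2\Big]-\Big(\frac{z^2}{nr^{n+1}}\Big)' .
$$
Using $\lambda/n=1+\kappa/(n-1)$ and integrating, we arrive at the exact identity
$$
\mathcal V=aJ[\zeta_1]+\kappa J_0[\zeta_0]+\frac n{n-1}\int\frac{\Pi^2dr}{r^{n+2}}+\frac1n\Big[z^2-2\lambda\nu z+\lambda(\lambda-\delta_h)\nu^2\Big]_{r=1}.\tag{20}
$$
Here $\delta_h=(n-1)m/2-n/l^2$, and $\lambda-\delta_h=(r\Xi)'|_{r=1}>0$. With $\eta=r\zeta$, the second form is
$$
J_0[\zeta]=\int r^{n-2}\big[r^2f\zeta'^2-(n-2)\zeta^2\big]dr=\int r^{n-2}\Big[f\eta'^2+\Big(\frac n{l^2}+\frac m{r^{n+1}}\Big)\eta^2\Big]dr .
$$
The potential in Eq. (7) is now $U=2/l^2+(n-1)m/r^{n+1}$. Minimizing over $\nu$ shows that the boundary term in Eq. (20) is at least
$$
-\frac{\delta_h\,z(1)^2}{n(\lambda-\delta_h)} .\tag{21}
$$

*The case $m\ge0$.* Here $J\ge0$ holds automatically, and the three integrals in Eq. (20) sum to at least
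$$
\mathcal B=\int\Big[\frac{m\,z_0^2}{\kappa r^{2n+1}}+\frac{(n-1)m\,z_1^2}{a\,r^{n+3}}+\frac{n\,\Pi^2}{(n-1)r^{n+2}}\Big]dr\ge0 .
$$
If $\delta_h\le0$ we are done. Otherwise $m>0$, and integrating $(r^{-n-1}z)'$ gives
$$
z(1)=\frac{2n}{n-1}\int\Big[z_0+(n-1)z_1-\frac{n+1}2\Pi\Big]\frac{dr}{r^{n+2}} .
$$
By the Cauchy–Schwarz inequality,
$$
z(1)^2\le\frac{4n^2\mathcal B}{(n-1)^2}\Big[\frac\kappa{2m}+\frac{(n-1)a}{nm}+\frac{n^2-1}{4n}\Big]=\frac{2n(\lambda-\delta_h)}{(n-1)m}\,\mathcal B .
$$
Since $2\delta_h\le(n-1)m$, the expression (21) is at least $-\mathcal B$. Hence $\mathcal V\ge0$.

*The case $m<0$.* Now $\delta_h<0$, so it is enough to prove $J_0\ge0$. The function $U$ is increasing, and $n/l^2+m/r^{n+1}\ge U$. Take $L$ beyond the support of $\eta$, and solve $(fu')'=Uu$ with $u(L)=0$ and $u'(L)<0$.

Suppose that $u'$ has a zero in $(1,L)$, and let $r_1$ be the largest one. Then $\int_{r_1}^LUu\,dr=fu'(L)<0$, so $U<0$ on $(1,r_1]$. Extend $u$ by a constant to the left of $r_1$ and by zero to the right of $L$. This test function has $J=u(r_1)^2\int_1^{r_1}U\,dr<0$, contrary to our assumption.

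Therefore $u>0$ and $u'<0$ on $(1,L)$. By the cutoff remark in Sec. III D we may assume that $\eta$ vanishes near the horizon. Then
$$
J_0\ge\int r^{n-2}(f\eta'^2+U\eta^2)dr=\int r^{n-2}f\Big[u^2\Big(\frac\eta u\Big)'^{\,2}-\frac{(n-2)u'}{ru}\eta^2\Big]dr\ge0 .
$$

Together with Result 3, this shows that stability is equivalent to $J\ge0$. To see how this condition depends on the mass, restore $r_h$ and put $r=r_hx$. In $r_h^{n-3}J$, the radius $r_h$ enters only through
$$
r_h^{n-2}f=r_h^{n-2}(1-x^{1-n})+\frac{r_h^n}{l^2}(x^2-x^{1-n})-\frac{2a}n(x^{2-n}-x^{1-n}).
$$
For $x>1$ this increases with $r_h$, and $r_h$ increases with $M$. The stable masses therefore form a closed half-line. It contains $M=0$, and by Eq. (8) it does not contain $M_{\rm ext}$. For $P=0$, Eq. (9) excludes every $M<0$.

**Result 4.** *For $d=4$ and $\alpha=0$, the black hole is stable for all $M,Q,P,a$. For $d\ge5$ and $Q=\alpha=0$, it is stable if and only if $J\ge0$. This is equivalent to $M\ge M_c$, where $M_{\rm ext}<M_c\le0$, and $M_c=0$ when $P=0$.*

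## V. Discussion and conclusion

We have studied the black hole of Ref. [7] with a cloud of strings that can move. The table compares the outcomes.

| Test | $d=4$ | $d\ge5$ |
|---|---|---|
| First-order absorption, spherical cloud [7] | $M'\ge M_{\rm ext}$ | $M'\ge M_{\rm ext}$ |
| Exact data with filaments | Not treated | $M'$ is unbounded below for all $M,Q,P,a,\alpha$ |
| Small deformations at extremality | Not treated | $M'<M_{\rm ext}$ under Eq. (8) |
| Linear perturbations, with charge | Stable if $\alpha=0$ | Unstable if $J$ is indefinite |
| Linear perturbations, $Q=\alpha=0$ | Stable | Stable if and only if $M\ge M_c$ |

The dimension enters through the factor $n-2=d-4$ in Eq. (7). Parallel Nambu–Goto strings exert no force on each other in four dimensions, but they attract in higher dimensions. The cloud has no transverse pressure to resist this attraction, so it clumps as in the Jeans instability.

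The derivation of Result 3 also applies to a planar horizon. One sets $\kappa=(n-1)\lambda/n$ and drops the terms due to the curvature of the sphere from Eqs. (1), (2) and (8). The cold black branes of Ref. [11] are therefore unstable for $d\ge5$, which answers the question left there.

Our data contain a marginally trapped surface, and they are not produced by dropping matter into the static solution. They are not counterexamples to the WCCC or to the absorption inequalities of Refs. [2, 8–10]. They show that the family (1) does not contain all the final states that a stability argument needs. If the evolution conserves $Q,P,a,\alpha$ and does not increase the mass, data with $M'<M_{\rm ext}$ cannot settle down to any black hole of that family.

The stability statements concern only scalar-type modes with $\ell\ge2$. With charge or quintessence, we have proved that the criterion on $J$ is sufficient for instability, but not that it is necessary. The end point of the instability remains open.
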